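\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
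\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}
\title[A short proof of the \'etale comparison]{A short proof that \'etale motives with and without transfers agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Zhang proved that adding transfers gives an equivalence $\DA_{\et}(S,R)\simeq\DM_{\et}(S,R)$ for all noetherian schemes $S$ of finite dimension and all commutative rings $R$. We give a shorter proof, which works with integral coefficients and over the given base from the start. It uses no rigidity theorem and no earlier case of the comparison. The main step is a purity formula for families of orbits of a permutation action. A wild action need not admit an equivariant retraction to its fixed locus. After a Tate twist one can nevertheless adjoin a point of the fixed locus and translate it to the origin. This reduces the comparison between points and cycles to the contractibility of affine space.
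\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}
\'Etale motives can be built from sheaves on smooth schemes, or from sheaves on which finite correspondences also act. The difference between the two constructions is measured by the map from formal sums of points of a smooth scheme to its finite relative cycles. We show directly that this map is an equivalence once the Tate object has been inverted.

Write $\DA_{\et}(S,R)$ and $\DM_{\et}(S,R)$ for the stable $\infty$-categories of \'etale motives without and with finite transfers, both formed with \'etale hyperdescent, and let
\[
 F_{S,R}:\DA_{\et}(S,R)\longrightarrow\DM_{\et}(S,R)
\]
be the functor that adds transfers. Our purpose is a new proof of the following theorem of Zhang \cite[Theorem~1.1]{Zhang}.

\begin{theorem}[\'Etale comparison]\label{thm:main}
Let $S$ be a noetherian scheme of finite Krull dimension and $R$ a commutative ring. Then $F_{S,R}$ is an equivalence of symmetric monoidal stable $\infty$-categories, and it commutes with pullback in $S$ and extension of coefficients in $R$.
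\end{theorem}

\subsection*{Earlier comparisons}
For rational coefficients and excellent geometrically unibranch $S$, the theorem is due to Cisinski and D\'eglise \cite[Theorems~16.1.4 and~16.2.18]{CD}. Other coefficients were treated, under restrictions on $S$ and $R$, by Ayoub \cite[Annexe~B]{AyoubEt} and by Cisinski and D\'eglise \cite[\S5.5]{CDEt}. For effective motives in positive characteristic, see \cite{Vezzani}.

Zhang's proof of the general case separates torsion from rational coefficients. The torsion part rests on the rigidity theorems of \cite{Bachmann} and \cite{CDEt}. The rational part compares homotopy and geometric symmetric powers of split tori over seminormal schemes of finite type over $\bZ$. Tame actions are handled by averaging, and wild ones by lifts of Frobenius, telescopes and a homotopy of roots-of-unity cycles. Descent along the seminormalization, a module criterion from \cite{CD} and continuity then give the rational theorem. The sequel \cite{ZhangSlice} applies the same method to Nisnevich motives with the residue characteristics inverted.

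We take from \cite{Zhang} the plan of studying the cofibre of a quotient comparison by induction on stabilizers, and of passing from monoids to cycles by group completion. The link between symmetric powers and cycles goes back to Suslin and Voevodsky \cite[\S6]{SVSing}; see also \cite{VoevEM}. The other steps listed above are not needed here. Apart from the basic properties of relative cycles and of sheaves with transfers, we use three facts about motives without transfers: localization, the Artin--Schreier sequence, and the invariance under universal homeomorphisms proved by Elmanto and Khan \cite{EK}.

\subsection*{The graph comparison}
For a smooth $S$-scheme $X$, let $\bZ[X]$ be the free abelian presheaf on $X$, and let $L(X)$ be the presheaf of finite correspondences to $X$. Theorem~\ref{thm:main} follows formally from the next statement.

\begin{theorem}[Graph comparison]\label{thm:graph}
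Let $X$ be a separated \'etale scheme of finite type over $\bA^r_S$. The graph map $\bZ[X]\to L(X)$ becomes an equivalence in $\DA_{\et}(S,\bZ)$.
\end{theorem}

\subsection*{The geometric argument}
Let a finite group $G$ act on a smooth scheme $Y$ that is equivariantly \'etale over a permutation representation $V$. We compare orbits of sections of $Y$ with families of orbits in $Y$, and write $E(Y)$ for the cofibre of the resulting map of motives. When $\Sigma_n$ acts on $X^n$, this compares sums of $n$ sections of $X$ with effective cycles of degree $n$.

By induction on $G$, the object $E(Y)$ is supported on the fixed locus $Y^G$. If $V^G=\bA^m$, we prove the purity formula
\begin{equation}\label{eq:intro-purity}
 E_{Y^G}(Y)(m)[2m]\simeq E_0(V)\otimes M(Y^G),
\end{equation}
in which subscripts denote supports. A family of orbits meets the fixed locus in at most one point of each geometric fibre. That point may be inseparable over the base, but the motive of $\bA^m$ with support in its image is still a Tate twist. The twist on the left of \eqref{eq:intro-purity} therefore supplies an actual section of the fixed locus, and we translate this section to the origin. The device is related to the scanning of configuration spaces \cite{McDuff} and to the use of \'etale coordinates in the proof of homotopy purity \cite[\S3.2]{MV}.

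We apply \eqref{eq:intro-purity} twice. For $Y=V$ the left side vanishes, because $V$ is contractible, and so $E_0(V)=0$. For general $Y$ the right side then vanishes, and so $E(Y)=0$.

\subsection*{Organization and conventions}
Section~\ref{sec:motives} contains three lemmas on motives without transfers. Section~\ref{sec:orbits} defines families of orbits and proves excision for them. Section~\ref{sec:purity} proves \eqref{eq:intro-purity} and the vanishing of $E(Y)$. Theorems~\ref{thm:graph} and~\ref{thm:main} are deduced in Sections~\ref{sec:cycles} and~\ref{sec:conclusion}.

All schemes are noetherian of finite dimension, and $\Sm_S$ consists of the smooth separated $S$-schemes of finite type. Unmarked products of schemes, affine spaces and projective spaces are over $S$. Geometric points have algebraically closed fields. A closed subset carries its reduced structure when it is treated as a scheme. We regard $\bP^{m-1}$ as the complement of $\bA^m$ in $\bP^m$, so that $\bP^{-1}=\varnothing$.

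\section{Motives without transfers}\label{sec:motives}
\subsection{Presheaves and their motives}
The category $\DA^{\eff}_{\et}(S,R)$ is the $\bA^1$-localization of the derived $\infty$-category of \'etale sheaves of $R$-modules on $\Sm_S$. Inverting the Tate object $R(1)[2]$ gives $\DA_{\et}(S,R)$. Until Section~\ref{sec:conclusion} we take $R=\bZ$ and write $\DA(S)$ for this category.

A complex $A$ of abelian presheaves on $\Sm_S$ has an image $\langle A\rangle$ in $\DA(S)$. The functor $\langle-\rangle$ is symmetric monoidal, preserves colimits, and inverts maps that are quasi-isomorphisms on \'etale stalks. For a presheaf of spaces $N$, put $M(N)=\langle\bZ[N]\rangle$. Then $M$ preserves colimits and takes finite products to tensor products. The cofibre of $M(\bP^{m-1})\to M(\bP^m)$ is the invertible object $\bZ(m)[2m]$. Pullback commutes with motives of smooth schemes. For smooth $\pi:T\to S$, its left adjoint $\pi_\sharp$ takes the motive of a smooth $T$-scheme to the motive of the same scheme over $S$.

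We use the following known results.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3.2em]
\item\label{M:loc} An object of $\DA(T)$ is zero if it restricts to zero on a closed subscheme and on its open complement. This follows from the localization theorem of Morel and Voevodsky, in its \'etale form \cite[\S4.5.3]{AyoubThesis}.
\item\label{M:AS} If $T$ is an $\bF_p$-scheme, then $p$ acts invertibly on $\DA(T)$ \cite[Proposition~A.3.1]{CDEt}. Indeed, the Artin--Schreier sequence resolves $\bZ/p$ by two copies of the $\bA^1$-contractible sheaf $\mathbb G_a$.
\item\label{M:EK} For a universal homeomorphism $T'\to T$ of $\bF_p$-schemes, the pullback $\SH(T)[1/p]\to\SH(T')[1/p]$ of motivic spectra is an equivalence \cite[Theorem~2.1.1]{EK}.
\end{enumerate}

\subsection{Inseparability}
\begin{lemma}[Radicial supports]\label{lem:radicial}
Let $D\subset\bA^m_T$ be a closed subset, finite over $T$, with at most one point in each geometric fibre. Let $T^\circ\subset T$ be the complement of its image. Then the square
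\begin{equation}\label{eq:radicial-square}
\begin{tikzcd}
 \bP^{m-1}_{T^\circ}\arrow[r]\arrow[d]&\bP^m_{T^\circ}\arrow[d]\\
 \bP^{m-1}_T\arrow[r]&\bP^m_T\setminus D
\end{tikzcd}
\end{equation}
becomes a pushout in $\DA(T)$.
\end{lemma}
\begin{proof}
The square consists of smooth $T$-schemes, and its formation commutes with base change. It is a pushout already in $\SH(T)$ in two cases. If $D$ is empty, the vertical maps are identities. If $D$ is the image of a section, the top row is empty and the bottom map is the zero section of a line bundle.

By \ref{M:loc} and noetherian induction, we may assume that $T$ is reduced, and it suffices to prove the assertion over some nonempty open subset. We may therefore assume that $T$ is integral and that $T^\circ$ is empty. Then $D\to T$ is a finite universal homeomorphism. If the function field of $T$ has characteristic zero, this map is birational, so $D$ is a section over a dense open subset.

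Otherwise $T$ is an $\bF_p$-scheme. After base change along $D\to T$, the set $D$ becomes the image of a section. By \ref{M:EK}, the square is a pushout in $\SH(T)[1/p]$. By \ref{M:AS}, the canonical functor $\SH(T)\to\DA(T)$ factors through this category.
\end{proof}

\begin{lemma}[Torsion at the characteristic]\label{lem:torsion}
Let $A$ be a presheaf of torsion abelian groups on $\Sm_S$. Suppose that $A(T)$ has no $p$-torsion whenever the prime $p$ is invertible on $T$. Then $\langle A\rangle=0$.
\end{lemma}
\begin{proof}
We may assume that $A$ is $p$-primary. Then $\langle A\rangle$ restricts to zero on $S[1/p]$. Since $\langle A\rangle[1/p]=0$, it also restricts to zero on $S\otimes\bF_p$, by \ref{M:AS}. Now apply \ref{M:loc}.
\end{proof}

\subsection{From monoids to abelian presheaves}
The next lemma is a linear counterpart of \cite[Lemma~4.4]{Zhang}. Its proof uses Segal's deloopings \cite{Segal} and the usual bar resolution.

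\begin{lemma}[Group completion]\label{lem:completion}
Let $A\to A'$ be a homomorphism of presheaves of cancellative commutative monoids. If $M(A)\to M(A')$ is an equivalence, then so is $\langle A^{\gp}\rangle\to\langle (A')^{\gp}\rangle$.
\end{lemma}
\begin{proof}
For $k\geq1$, the iterated classifying space $B^kA$ is sectionwise the Eilenberg--Mac Lane space $K(A^{\gp},k)$. For $k=1$ this follows from Quillen's Theorem~A, since the preorder that $A$ defines on $A^{\gp}$ is directed, and the other cases follow by iteration. Also, $B^kA$ is the realization of a multisimplicial presheaf whose terms are finite powers of $A$. Hence $M(B^kA)\to M(B^kA')$ is an equivalence.

Let $N$ be the cone of $A^{\gp}\to(A')^{\gp}$, viewed as a presheaf of modules over the topological Eilenberg--Mac Lane spectrum $H\bZ$. For an abelian group $\pi$ we have, naturally,
\[
 H\bZ\wedge H\pi\simeq\operatorname*{colim}_k\widetilde\bZ[K(\pi,k)][-k],
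\]
with $H\bZ$ acting on the left factor. Therefore $\langle H\bZ\wedge N\rangle=0$. The module $N$ is the realization of its bar resolution, whose terms are $H\bZ\wedge H\bZ^{\wedge q}\wedge N$ for $q\geq0$. Each term is the smash product of the module $H\bZ\wedge N$ with a constant spectrum, so its image in $\DA(S)$ is zero. Thus $\langle N\rangle=0$.
\end{proof}

\section{Families of orbits and excision}\label{sec:orbits}
\subsection{The two quotients}
Let $G$ be a finite group. A \emph{$G$-scheme over $B$} is a morphism $Y\to B$ in $\Sm_S$ together with an action of $G$ on $Y$ over $B$. Morphisms are commutative squares with equivariant upper arrow. The main case is $B=S$, and we then omit $B$ from the notation.

A \emph{family of orbits} over an $S$-scheme $T$ consists of an $S$-morphism $b:T\to B$ and a closed subset $\Gamma\subset T\times_BY$, finite over $T$, with the following property: for each geometric point $t:\Spec K\to T$, the set $\Gamma_t\subset Y(K)$ of points of $\Gamma$ over $t$ is a single $G$-orbit. The sets $\Gamma_t$ determine $\Gamma$. Put
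\[
 P(Y)(T)=Y(T)/G,\qquad
 Q(Y/B)(T)=\{\text{families of orbits over }T\}.
\]
Inverse images make $Q(Y/B)$ a presheaf, and direct images make it functorial in $Y/B$. Taking the union of the graphs of the translates of a section defines a natural map $P(Y)\to Q(Y/B)$. Restrict both presheaves to $\Sm_S$ and set
\[
 \cE(Y/B)=\operatorname{cone}\bigl(\bZ[P(Y)]\to\bZ[Q(Y/B)]\bigr),
 \qquad E(Y/B)=\langle\cE(Y/B)\rangle.
\]
For a $G$-stable closed subscheme $D\subset Y$, let $\cE_D(Y/B)$ be the cone of $\cE((Y\setminus D)/B)\to\cE(Y/B)$, and let $E_D(Y/B)$ be its image in $\DA(S)$.

For any $B\in\Sm_S$ with trivial action, the definitions give
\begin{equation}\label{eq:product}
 P(Y\times B)=P(Y)\times B,\qquad Q((Y\times B)/B)=Q(Y)\times B.
\end{equation}
It follows that $E_{D\times B}((Y\times B)/B)\simeq E_D(Y)\otimes M(B)$.

\subsection{Stalks}
Let $T$ be a strict localization of a smooth $S$-scheme, and let $K$ be an algebraic closure of its residue field. The corresponding stalk of $Q(Y/B)$ is $Q(Y/B)(T)$. Indeed, the condition on the fibres says that $\Gamma$ is $G$-stable and that $\Gamma\to T$ and $G\times\Gamma\to\Gamma\times_T\Gamma$ are surjective, so the limit theorems of \cite[\S8]{EGA} apply.

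Taking the closed fibre gives maps
\[
 P(Y)(T)\longrightarrow Q(Y/B)(T)\longrightarrow Y(K)/G.
\]
For $y\in Y(K)$, let $P_y\to Q_y$ be the map of fibres over $Gy$, and let $\cE_y$ be the cone of $\bZ[P_y]\to\bZ[Q_y]$. A family over $T$ avoids a closed subset of $Y$ exactly when its closed fibre does, because it is finite over a local scheme. Hence the stalk of $\cE_D(Y/B)$ is
\begin{equation}\label{eq:stalk}
 \bigoplus_{Gy\,\in\,D(K)/G}\cE_y.
\end{equation}
The case $D=Y$ gives the stalk of $\cE(Y/B)$. The next lemma is the analogue for families of orbits of the fact that stabilizer-preserving \'etale maps descend to quotients \cite{Rydh}.

\begin{lemma}[Lifting families]\label{lem:lifting}
Let $Y'/B'\to Y/B$ be a morphism of $G$-schemes in which $f:Y'\to Y$ and $B'\to B$ are \'etale. Suppose that $y'\in Y'(K)$ and $y=f(y')$ have the same stabilizer. Then $P_{y'}\to P_y$ and $Q_{y'}\to Q_y$ are bijective. In particular, $\cE_{y'}\simeq\cE_y$.
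\end{lemma}
\begin{proof}
A separated \'etale scheme over a strictly henselian local scheme has exactly one section through each point of its closed fibre, and this section is open and closed. The set $P_y$ is the quotient, by the stabilizer of $y$, of the set of elements of $Y(T)$ that specialize to $y$. This proves the first assertion.

Let $(b,\Gamma)\in Q_y$. The map $b$ has a unique lift $b':T\to B'$ that specializes to the image of $y'$, and the induced map $f_T:T\times_{B'}Y'\to T\times_BY$ is \'etale and separated. The scheme $\Gamma$ is a disjoint union of strictly henselian local schemes, whose closed points correspond to the elements of $Gy$. Since $Gy'\to Gy$ is bijective, $f_T$ has a unique section $s$ over $\Gamma$ that sends $gy$ to $gy'$ for every $g$. By uniqueness $s$ is equivariant. Thus $(b',s(\Gamma))$ is an element of $Q_{y'}$ above $(b,\Gamma)$.

If $(b',\Gamma')$ is another such element, then $\Gamma'\subset f_T^{-1}(\Gamma)$, and the closed points of $\Gamma'$ lie in the open subset $s(\Gamma)$. So $\Gamma'\subset s(\Gamma)$. Equality holds because $\Gamma'$ maps onto $\Gamma$.
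\end{proof}

\subsection{Descent and excision}
\begin{lemma}\label{lem:excision}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $E$ takes finite disjoint unions to direct sums. For a subgroup $H\subset G$ and an $H$-scheme $W$, the object $E(G\times_HW)$, formed with $G$, is equivalent to $E(W)$, formed with $H$.
\item Let $f:Y'\to Y$ be an equivariant \'etale surjection that preserves the stabilizers of geometric points, and let $Y'_\bullet$ be its \v Cech nerve. Then $E(Y)$ is the realization of $E(Y'_\bullet)$.
\item Let $Y'/B'\to Y/B$ be a morphism in which $f:Y'\to Y$ and $B'\to B$ are \'etale. Suppose that $f$ restricts to an isomorphism $D'\to D$ of $G$-stable closed subschemes. Then $E_{D'}(Y'/B')\simeq E_D(Y/B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a connected $T$, a section or a family of orbits in a disjoint union of $G$-schemes lies in a single summand. Over such a $T$, intersecting with $W$ identifies $P(G\times_HW)(T)$ with $P(W)(T)$, and likewise for $Q$. This proves (i) on stalks.

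In (ii), each map $Y'_q\to Y$ preserves stabilizers. The orbits in $Y'_q(K)$ above $Gy$ therefore correspond to the elements of $f^{-1}(y)^{q+1}$. By \eqref{eq:stalk} and Lemma~\ref{lem:lifting}, the stalk of $\cE(Y'_\bullet)$ is the sum, over orbit representatives $y$, of the simplicial complexes
\[
 \cE_y\otimes\bZ[f^{-1}(y)^{\bullet+1}].
\]
The realization of this summand is $\cE_y$, because $f^{-1}(y)$ is nonempty.

In (iii), $D'$ is a section of the \'etale map $f^{-1}(D)\to D$, so $f^{-1}(D)\setminus D'$ is closed and $G$-stable. Let $Y''$ be its complement in $Y'$. We obtain maps
\[
 \cE_{D'}(Y'/B')\longleftarrow\cE_{D'}(Y''/B')\longrightarrow\cE_D(Y/B).
\]
Both are quasi-isomorphisms on stalks, by \eqref{eq:stalk} and Lemma~\ref{lem:lifting}, since $D'(K)\to D(K)$ is an equivariant bijection.
\end{proof}

\section{Purity and the permutation comparison}\label{sec:purity}
Let $I$ be a finite $G$-set with $m$ orbits, and let $G$ act on $V=\bA^I$ by permuting the coordinates. We identify $V^G$ with $\bA^m$. Throughout this section, $Y$ is a $G$-scheme with an equivariant \'etale map $f:Y\to V$.

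The fixed locus $Z=Y^G$ is closed in $Y$. Inside the \'etale $V^G$-scheme $f^{-1}(V^G)$ it is the equalizer of finitely many $V^G$-automorphisms, and is therefore open. So $f$ restricts to an \'etale map $Z\to\bA^m$, and $Z$ belongs to $\Sm_S$.

\begin{proposition}[Purity along the fixed locus]\label{prop:purity}
There is an equivalence
\[
 E_Z(Y)(m)[2m]\simeq E_0(V)\otimes M(Z),
\]
where $0\subset V$ is the zero section.
\end{proposition}
\begin{proof}
Let $D\subset Y\times\bP^m$ be the graph of $Z\to\bA^m\subset\bP^m$. It is closed and $G$-stable. We identify both sides with $E_D((Y\times\bP^m)/\bP^m)$.

For the right side, let $\Delta\subset Y\times Z$ be the diagonal copy of $Z$. Consider the morphisms of $G$-schemes
\begin{align*}
 (Y\times Z)/Z&\longrightarrow(Y\times\bP^m)/\bP^m,& (y,z)&\longmapsto(y,f(z)),\\
 (Y\times Z)/Z&\longrightarrow(V\times Z)/Z,& (y,z)&\longmapsto(f(y)-f(z),z).
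\end{align*}
The second is equivariant because $f(z)$ is fixed by $G$. Both are \'etale on total spaces and on bases, and they map $\Delta$ isomorphically onto $D$ and onto $0\times Z$ respectively. Lemma~\ref{lem:excision}(iii) and \eqref{eq:product} give
\[
 E_D((Y\times\bP^m)/\bP^m)\simeq E_\Delta((Y\times Z)/Z)
 \simeq E_{0\times Z}((V\times Z)/Z)\simeq E_0(V)\otimes M(Z).
\]

For the left side, let $N$ be either $P(Y)$ or $Q(Y)$. Let $N^\circ\subset N$ be the corresponding presheaf for $Y\setminus Z$. Let $N'\subset N\times\bP^m$ be the corresponding presheaf for $(Y\times\bP^m)\setminus D$ over $\bP^m$, embedded by \eqref{eq:product}. We claim that $M$ takes the following square of presheaves over $N$ to a pushout:
\begin{equation}\label{eq:family-square}
\begin{tikzcd}
 N^\circ\times\bP^{m-1}\arrow[r]\arrow[d]&N^\circ\times\bP^m\arrow[d]\\
 N\times\bP^{m-1}\arrow[r]&N'.
\end{tikzcd}
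\end{equation}
As a presheaf of spaces, $N$ is the colimit of the schemes $T\in\Sm_S$ that map to it. Colimits of presheaves commute with base change, and $M$ preserves colimits. So it suffices to prove the claim after base change along each $T\to N$.

Such a map determines a family of orbits $\Gamma\subset T\times Y$. Let $D_T\subset\bA^m_T$ be the image of $\Gamma\cap(T\times Z)$ under $f$. It is closed and finite over $T$. An orbit that meets $Z$ is a single point, so $D_T$ has at most one point in each geometric fibre. The base change of $N^\circ$ is the complement $T^\circ$ of the image of $D_T$, and the base change of $N'$ is $\bP^m_T\setminus D_T$. Thus the base change of \eqref{eq:family-square} is the square \eqref{eq:radicial-square} for $D_T$. Lemma~\ref{lem:radicial}, followed by $\pi_\sharp$ for $\pi:T\to S$, proves the claim.

The claim gives an equivalence
\[
 \cofib\bigl(M(N^\circ)\to M(N)\bigr)\otimes
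 \cofib\bigl(M(\bP^{m-1})\to M(\bP^m)\bigr)
 \xrightarrow{\ \simeq\ }\cofib\bigl(M(N')\to M(N\times\bP^m)\bigr).
\]
It is induced by inclusions of presheaves, so it is compatible with $P(Y)\to Q(Y)$. Taking the cofibre of this last map yields $E_Z(Y)(m)[2m]\simeq E_D((Y\times\bP^m)/\bP^m)$.
\end{proof}

\begin{theorem}[Permutation comparison]\label{thm:permutation}
If $Y$ is equivariantly \'etale over a permutation representation $V$, then $E(Y)=0$. Equivalently, $M(P(Y))\to M(Q(Y))$ is an equivalence.
\end{theorem}
\begin{proof}
By induction on the order of $G$, we may assume the theorem for all proper subgroups.

Suppose first that $Y^G$ is empty. For a proper subgroup $H$, let $Y_H\subset Y$ be the complement of the fixed loci of the elements of $G\setminus H$. It is open and $H$-stable. The map
\[
 \coprod_{H\neq G}G\times_HY_H\longrightarrow Y
\]
is \'etale and surjective, and it preserves stabilizers. Each term of its \v Cech nerve maps equivariantly to $\coprod_{H\neq G}G/H$. It is therefore a disjoint union of schemes $G\times_HW$, where $H$ is a proper subgroup and $W$ is $H$-equivariantly \'etale over $V$. Parts (i) and (ii) of Lemma~\ref{lem:excision} give $E(Y)=0$. When $G$ is trivial, this case only concerns the empty scheme.

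For general $Y$, the case just treated applies to $Y\setminus Y^G$. Hence $E(Y)\simeq E_{Y^G}(Y)$, and Proposition~\ref{prop:purity} becomes
\begin{equation}\label{eq:bootstrap}
 E(Y)(m)[2m]\simeq E_0(V)\otimes M(Y^G).
\end{equation}
Scalar multiplication $V\times\bA^1\to V$ is equivariant. By \eqref{eq:product}, it contracts both $P(V)$ and $Q(V)$ to a point, so $E(V)=0$. Taking $Y=V$ in \eqref{eq:bootstrap} gives $E_0(V)=0$, since $M(\bA^m)$ is the unit. Now \eqref{eq:bootstrap} gives $E(Y)=0$ for every $Y$.
\end{proof}

\section{Effective cycles and the graph comparison}\label{sec:cycles}
\subsection{Relative cycles}
Let $X\in\Sm_S$. For an $S$-scheme $T$, let $L_\bQ(X)(T)$ be the group of Suslin--Voevodsky relative zero-cycles on $X_T$ over $T$, with rational coefficients and with support finite over $T$. We recall its basic properties from \cite[\S\S3 and~4.2]{SV}; see also \cite[\S\S8--10]{CD}.
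\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3.2em]
\item\label{C:fibres} $L_\bQ(X)$ is a presheaf, whose value on a field is the group of rational zero-cycles. Thus a cycle $\alpha$ has a fibre $\alpha_t\in\bQ[X(K)]$ at each geometric point $t:\Spec K\to T$. The fibres lie in the support of $\alpha$, and their degree is locally constant on $T$. A cycle is determined by one geometric fibre over each generic point of $T$.
\item\label{C:flat} A closed subscheme of $X_T$ that is finite and flat over $T$ defines a relative cycle, whose fibres are the fundamental cycles of the fibres of the subscheme. This applies in particular to the graph of a section.
\item\label{C:descent} $L_\bQ(X)$ is a qfh sheaf on $S$-schemes of finite type \cite[Theorem~10.5.6]{CD}. In particular, cycles descend along finite surjections.
\item\label{C:integral} For $T\in\Sm_S$, the group $L(X)(T)$ of finite correspondences from $T$ to $X$ consists of the cycles whose pullback to every residue field of $T$ has integer coefficients. Every cycle has a positive multiple in $L(X)(T)$ \cite[Corollary~8.1.54]{CD}.
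\end{enumerate}

We let $\Sigma_n$ act on $X^n$ by permuting the factors. For an algebraically closed field $K$, an orbit in $X^n(K)$ is the same thing as a sum of $n$ points of $X(K)$, with repetitions allowed.

\begin{lemma}[Cycles as families of orbits]\label{lem:cycles}
Let $T\in\Sm_S$. Matching geometric fibres gives a natural bijection between $Q(X^n)(T)$ and the set of cycles in $L_\bQ(X)(T)$ all of whose geometric fibres are sums of $n$ points. It is enough to check this last condition over the generic points of $T$.
\end{lemma}
\begin{proof}
Let $\sigma\in L_\bQ(X)(X^n)$ be the sum of the graphs of the $n$ projections. Given $\Gamma\in Q(X^n)(T)$, pull $\sigma$ back to $\Gamma$. Its two further pullbacks to $\Gamma\times_T\Gamma$ have the same geometric fibres, so they are equal. By \ref{C:descent}, it descends to a cycle on $T$. The fibre of this cycle at $t$ is the sum given by the orbit $\Gamma_t$. The construction is injective, since these orbits determine $\Gamma$.

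Conversely, let $\alpha$ be a cycle whose geometric generic fibres are sums of $n$ points, and let $W$ be its support. Over each generic point of $T$, choose a geometric point $t$ and an ordering of the points of $\alpha_t$. This gives a geometric point of the finite $T$-scheme $W\times_T\dots\times_TW\subset T\times X^n$. Let $T'$ be the disjoint union of the closures of the images of these points. Then $T'\to T$ is finite and surjective, and $\alpha$ and $\sigma$ have the same pullback to $T'$, by \ref{C:fibres}. Hence, for every geometric point $t$ of $T$, each point of $T'$ over $t$ is an ordering of $\alpha_t$. The union of the $\Sigma_n$-translates of the image of $T'$ in $T\times X^n$ is therefore a family of orbits, and its cycle is $\alpha$.
\end{proof}

By the lemma, addition of cycles makes the presheaf
\[
 C(X)=\coprod_{n\geq0}Q(X^n)
\]
a presheaf of cancellative commutative monoids. Let $L'(X)\subset L_\bQ(X)$ be the presheaf on $\Sm_S$ of cycles whose \emph{geometric} fibres have integer coefficients. It contains $L(X)$, and it receives a homomorphism from $C(X)$.

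\subsection{Differences of effective cycles}
The following lemma uses a finite flat envelope, as in \cite[Lemma~3.8]{VoevEM} and \cite[Lemma~4.3]{Zhang}.

\begin{lemma}\label{lem:envelope}
If $X$ is \'etale over $\bA^r$, then $C(X)^{\gp}\to L'(X)$ is an isomorphism on \'etale stalks.
\end{lemma}
\begin{proof}
The map is injective over every nonempty $T$, by Lemma~\ref{lem:cycles}. Let $T\in\Sm_S$ be affine, let $t\in T$, and let $\alpha\in L'(X)(T)$ have support $W$. On the finite $T$-scheme $W$, the $j$th coordinate $x_j$ satisfies a monic polynomial $g_j$ over $\mathcal O(T)$. The equations
\[
 g_1(x_1)=\dots=g_r(x_r)=0
\]
define a closed subscheme $W'\subset X_T$ containing $W$. It is \'etale over a finite flat $T$-scheme, so it is flat and quasi-finite over $T$, and it is separated.

After passing to an \'etale neighbourhood of $t$, we can write $W'=W_1\sqcup W_2$, where $W_1$ is finite over $T$ and $W_2$ has empty fibre at $t$ \cite[\S18.12]{EGA}. The finite $T$-scheme $W\cap W_2$ has empty fibre at $t$. After shrinking $T$, we may therefore assume that $W\subset W_1$ and that $T$ is connected.

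Let $\beta$ be the cycle of $W_1$ given by \ref{C:flat}. For a large integer $a$, the geometric generic fibres of $a\beta$ and of $\alpha+a\beta$ have nonnegative integer coefficients. Each of these two cycles has constant degree, so both lie in $C(X)(T)$, by Lemma~\ref{lem:cycles}. Their difference is $\alpha$.
\end{proof}

\subsection{The graph comparison}
\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The $\Sigma_n$-scheme $X^n$ is equivariantly \'etale over the permutation representation $(\bA^r)^n$. By Theorem~\ref{thm:permutation}, the homomorphism of monoids
\[
 \coprod_{n\geq0}P(X^n)\longrightarrow C(X)
\]
becomes an equivalence after applying $M$. Its source is the free commutative monoid on $X$, with group completion $\bZ[X]$. Lemmas~\ref{lem:completion} and~\ref{lem:envelope} show that the composite
\[
 \langle\bZ[X]\rangle\longrightarrow\langle L(X)\rangle\longrightarrow\langle L'(X)\rangle
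\]
is an equivalence.

It remains to see that the second map is an equivalence, and for this we apply Lemma~\ref{lem:torsion} to $L'(X)/L(X)$. This presheaf is torsion by \ref{C:integral}. Suppose that $p$ is invertible on $T$, that $\alpha\in L'(X)(T)$, and that $p\alpha\in L(X)(T)$. Let $k$ be a residue field of $T$, and let $c$ be the coefficient of a closed point $x\in X_k$ in the pullback of $\alpha$. The geometric points above $x$ have coefficient $ec$, where $e$ is the inseparable degree of $k(x)/k$. Both $ec$ and $pc$ are integers, and $e$ is prime to $p$. Hence $c$ is an integer, and $\alpha\in L(X)(T)$.
\end{proof}

\section{Stabilization and the main theorem}\label{sec:conclusion}
\subsection{An inverse functor}
Let $\mathcal C$ be a presentably symmetric monoidal $\infty$-category and $\tau$ an object of it. The functor $\Sigma^\infty:\mathcal C\to\mathcal C[\tau^{-1}]$ is universal among colimit-preserving symmetric monoidal functors that make $\tau$ invertible. For the Tate object this construction agrees with the usual one by spectra \cite[\S2]{Robalo}.

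\begin{lemma}\label{lem:stabilization}
Let $F:\mathcal C\to\mathcal D$ be a colimit-preserving symmetric monoidal functor between presentably symmetric monoidal $\infty$-categories, whose image generates $\mathcal D$ under colimits. Suppose that its right adjoint $U$ preserves colimits and that $\Sigma^\infty$ inverts the unit $\eta:\mathrm{id}\to UF$. Then the induced functor
\[
 \overline F:\mathcal C[\tau^{-1}]\longrightarrow\mathcal D[F(\tau)^{-1}]
\]
is an equivalence.
\end{lemma}
\begin{proof}
The functor $U$ is lax symmetric monoidal, and the unit and counit are monoidal transformations. By hypothesis $\Sigma^\infty UF\simeq\Sigma^\infty$. So the structure maps of the lax monoidal functor $\Sigma^\infty U$ are equivalences on the unit and on pairs of objects in the image of $F$. By passage to colimits they are always equivalences. Thus $\Sigma^\infty U$ is symmetric monoidal. It sends $F(\tau)$ to the invertible object $\Sigma^\infty\tau$, so it extends to a colimit-preserving symmetric monoidal functor
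\[
 \overline U:\mathcal D[F(\tau)^{-1}]\longrightarrow\mathcal C[\tau^{-1}].
\]
The unit and counit give monoidal transformations
\[
 \Sigma^\infty\longrightarrow\Sigma^\infty UF\simeq\overline U\,\overline F\,\Sigma^\infty,
 \qquad
 \overline F\,\overline U\,\Sigma^\infty\simeq\Sigma^\infty FU\longrightarrow\Sigma^\infty.
\]
The first is an equivalence by hypothesis. On the image of $F$, the second is left inverse to the equivalence $\Sigma^\infty F\eta\simeq\overline F\Sigma^\infty\eta$, by the triangle identity. By passage to colimits it is an equivalence everywhere. The universal property now shows that $\overline U$ is inverse to $\overline F$.
\end{proof}

\subsection{The comparison}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:stabilization} to the functor
\[
 F:\DA^{\eff}_{\et}(S,R)\longrightarrow\DM^{\eff}_{\et}(S,R)
\]
that adds transfers, with $\tau=R(1)[2]$. Here $\overline F=F_{S,R}$. The image of $F$ contains all shifts of the motives of smooth schemes, so it generates the target under colimits.

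The functor that forgets transfers on \'etale sheaves is exact and preserves sums, and on complexes it preserves $\bA^1$-equivalences \cite[Propositions~2.1.10 and~2.2.8]{CDEt}. By adjunction it also preserves $\bA^1$-local objects. Hence the right adjoint $U$ is computed by forgetting transfers on any representing complex, and $U$ preserves colimits. In particular, the unit $\eta$ on the motive of a smooth scheme $X$ is represented by the graph map
\[
 R[X]\longrightarrow L(X)\otimes_\bZ R.
\]
Since $L(X)$ is torsion-free, this map is the derived extension of coefficients of $\bZ[X]\to L(X)$. By Theorem~\ref{thm:graph}, it is inverted by $\Sigma^\infty$ whenever $X$ is \'etale over an affine space. Every smooth scheme has a finite open cover by such schemes, and their open subschemes are of the same kind. Their motives therefore generate $\DA^{\eff}_{\et}(S,R)$ under colimits and shifts. Thus $\Sigma^\infty$ inverts $\eta$ on every object, and $F_{S,R}$ is an equivalence.

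Adding transfers is symmetric monoidal and commutes with pullback and with extension of coefficients by construction. This gives the remaining assertions.
\end{proof}

\begin{remark}[Scope of the argument]
Inversion of the Tate object is used in \ref{M:EK} and to cancel the twist in \eqref{eq:bootstrap}. We therefore make no claim about the effective categories. For $R=\bQ$, Nisnevich and \'etale motives with transfers coincide \cite[Proposition~2.2.10]{CDEt}, so we also recover the equivalence $\DA_{\et}(S,\bQ)\simeq\DM(S,\bQ)$ of \cite[Theorem~1.2]{Zhang}.
\end{remark}

\end{document}
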